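\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{THM}{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Semisimple Hessenberg varieties with smooth irreducible components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Insko and Precup proved that every semisimple Hessenberg variety for the standard Hessenberg space has smooth irreducible components. We find all Hessenberg spaces with this property, in every Lie type. In type $A$ we decide, for each semisimple matrix and each Hessenberg space, whether all components are smooth. The proofs rest on a local product decomposition of the components, valid for every semisimple Hessenberg variety.
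\end{abstract}

\maketitle

\section{Introduction}

This paper classifies the Hessenberg spaces for which all semisimple Hessenberg varieties have smooth irreducible components. For these spaces the singular locus is the set of points where components meet. In type $A$ we also settle the question for each variety individually.

Let $G$ be a connected complex reductive group with Borel subgroup $B$ and maximal torus $T\subseteq B$, and let $\fg\supseteq\fb\supseteq\fh$ be their Lie algebras. Write $\Phi\supseteq\Phi^+\supseteq\Delta$ for the roots, positive roots and simple roots. A \emph{Hessenberg space} is a $B$-stable subspace $H\subseteq \fg$ containing $\fb$. For semisimple $S\in\fg$, the \emph{semisimple Hessenberg variety} is
\[
\B(S,H)=\{gB\in G/B: g^{-1}\cdot S\in H\},
\]
always taken with its reduced structure.

De Mari, Procesi and Shayman \cite{DMPS} proved that $\B(S,H)$ is smooth when $S$ is regular. Insko and Precup \cite{IP} treated arbitrary semisimple $S$ for the standard Hessenberg space $H_\Delta=\fb\oplus\bigoplus_{\alpha\in\Delta}\fg_{-\alpha}$. They listed the irreducible components and proved that each is smooth. They also found a Hessenberg space in $\mathfrak{gl}_4$ for which smoothness fails.

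Later work in type $A$ has described the singular loci in codimension one \cite{EPS}, the irreducible varieties for matrices with two eigenvalues \cite{CPSU}, and the components when the eigenvalue multiplicities are $(n-1,1)$ \cite{GP}. The papers \cite{IPW} and \cite{GWZ} keep the space $H_\Delta$ and study regular and subregular elements, respectively. To our knowledge, the range of Hessenberg spaces for which the theorem of Insko and Precup holds has not been determined, even in type $A$.

The answer can be read from the Dynkin diagram. The space $H$ is determined by
\[
I=\{\gamma\in\Phi^+:\fg_{-\gamma}\subseteq H\},
\]
which is a lower order ideal of the root poset. Regard $\Delta_I=\Delta\cap I$ as a Dynkin diagram. Its edge $\{\alpha,\beta\}$ is \emph{cut} if $\alpha+\beta\notin I$. The \emph{blocks} of $H$ are the connected components left when the cut edges are deleted, and a \emph{port} is an endpoint of a cut edge. For $J\subseteq\Delta$, let $\Phi_J$ be the root system with base $J$ and put $I_J=I\cap\Phi_J$. The support of a root in $I$ contains no cut edge, so $I$ is the disjoint union of the sets $I_J$ over the blocks $J$. A block is \emph{full} if $I_J=\Phi_J^+$.

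\begin{Def}\label{def:adm}
The Hessenberg space $H$ is \emph{admissible} if every block $J$ satisfies one of the following conditions.
\begin{itemize}
\item[(a)] $J$ is full and has no port.
\item[(b)] $J$ is full of type $A_m$, $m\ge1$, and has exactly one port, which is an end node of $J$.
\item[(c)] $J=\{\alpha,\beta\}$ and $I_J=\{\alpha,\beta,\alpha+\beta\}$.
\item[(d)] $J$ has type $B_m$ with $m\ge3$, the set $I_J$ consists of the positive roots $e_i-e_j$ and $e_i$, and no long node of $J$ is a port.
\item[(e)] $J$ is full of type $C_2$ and its only port is the short node.
\item[(f)] $J$ is full of type $C_m$ with $m\geq3$, and the connected component of $\Delta_I$ containing $J$ has type $C_{m+1}$.
\item[(g)] $J$ has type $G_2$ and $|I_J|=4$.
\end{itemize}
\end{Def}

The blocks of $H_\Delta$ are single nodes, so $H_\Delta$ is admissible.

\begin{THM}
The following are equivalent for a Hessenberg space $H$.
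\begin{enumerate}
\item $H$ is admissible.
\item For every semisimple $S\in\fg$, all irreducible components of $\B(S,H)$ are smooth.
\item For every $S\in\fh$ on which at most two positive roots vanish, all irreducible components of $\B(S,H)$ are smooth.
\end{enumerate}
If they hold, the singular locus of each $\B(S,H)$ is the union of the pairwise intersections of its components. Moreover, every intersection of components again has smooth irreducible components.
\end{THM}

This combines Theorems \ref{thm:smooth} and \ref{thm:sing}. For $G=GL_n(\C)$, Theorem \ref{thm:pairs} classifies all pairs $(S,H)$ for which the components are smooth, and Theorem \ref{thm:list} lists the components whenever all blocks are full. We do not obtain these two refinements in the other types.

Section \ref{sec:back} introduces the affine varieties that serve as local models. Section \ref{sec:comp} proves that their components are products over the blocks, for every $S$ and $H$. Section \ref{sec:sing} proves the theorem above, and Section \ref{sec:ex} treats type $A$.

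\section{Background and Notation}\label{sec:back}

Let $W$ be the Weyl group, $U$ the unipotent radical of $B$, and $U^-$ its opposite. Fix root vectors $E_\gamma$, with corresponding coordinates $x_\gamma$ on $\fu=\operatorname{Lie}U$. For $\Theta\subseteq\Phi^+$ put $\fu_\Theta=\bigoplus_{\gamma\in\Theta}\fg_\gamma$. The \emph{weight} of a monomial $\prod x_\gamma^{n_\gamma}$ is $\sum n_\gamma\gamma$. For $K\subseteq\Delta$, let $L_K$ be the standard Levi subgroup. For $s\in\fh$, put $\Phi_s^+=\{\gamma\in\Phi^+:\gamma(s)=0\}$. We use Bourbaki's coordinates for root systems.

\subsection{Cellular decompositions}
After conjugation, a semisimple element $S$ lies in $\fh$ and $M=Z_G(S)$ is a standard Levi subgroup. Let ${}^MW$ be the set of shortest representatives for $W_M\backslash W$. Write $C_w=BwB/B$ and $\Inv(w)=\{\gamma\in\Phi^+:w\gamma\notin\Phi^+\}$.

Precup \cite[Theorem 5.4 and Corollary 5.8]{P} proved that, for $y\in W_M$ and $v\in{}^MW$, the intersection $C_{yv}\cap\B(S,H)$ is an affine space of dimension $\ell(y)+|I\cap\Inv(v)|$. The union of these cells over $y$ is $M(C_v\cap\B(S,H))$. Its closure $\X_v$ is therefore irreducible, with
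\begin{equation}\label{eq:dim}
\dim\X_v=|\Phi_S^+|+|I\cap\Inv(v)|.
\end{equation}
The $\X_v$ cover $\B(S,H)$, so the irreducible components are the $\X_v$ with $v$ in some subset $\mathcal S\subseteq{}^MW$.

\subsection{Semisimple elements of $\fb$}
For $s\in\fh$ and $\Theta\subseteq\Phi^+$, define
\[
Y(s,\Theta)=\{N\in\fu_\Theta: s+N\text{ is semisimple}\}.
\]
Put $\fu_0=\fu_{\Phi_s^+}$ and $\fu_1=\fu_{\Phi^+\setminus\Phi_s^+}$. The following normal form is standard.

\begin{Lem}\label{lem:normal}
The map $\fu_1\times\fu_0\to\fu$ given by $(\xi,\eta)\mapsto\exp(\xi)\cdot(s+\eta)-s$ is a $T$-equivariant isomorphism of varieties. Write its inverse as
\[
N\mapsto\Big(\xi(N),\ \sum_{\delta\in\Phi_s^+}F_\delta(N)E_\delta\Big).
\]
Every monomial of $F_\delta$ has weight $\delta$, and $s+N$ is semisimple if and only if all $F_\delta(N)$ vanish.
\end{Lem}

\begin{proof}
The $\gamma$-coordinate of the image is $-\gamma(s)\xi_\gamma$ if $\gamma(s)\neq0$, and $\eta_\gamma$ otherwise, plus a polynomial in coordinates of smaller height. So the map can be inverted by induction on height. Equivariance gives the statement on weights. Finally, $s+\eta$ is a Jordan decomposition, so it is semisimple exactly when $\eta=0$.
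\end{proof}

Thus $Y(s,\Theta)$ is closed and $T$-stable, and $Y(s,\Phi^+)\cong\fu_1$ is an affine space.

\begin{Lem}\label{lem:coeff}
Suppose that $\Phi_s^+=\{\delta\}$.
\begin{enumerate}
\item If $\delta=\beta+\gamma$ with $\beta,\gamma\in\Phi^+$, the coefficient of $x_\beta x_\gamma$ in $F_\delta E_\delta$ is $[E_\beta,E_\gamma]/\beta(s)$, which is nonzero.
\item If $\Sigma\subseteq\Phi^+$ is a base of a closed root subsystem containing $\delta$, and $\delta=\sum_{\gamma\in\Sigma}n_\gamma\gamma$, then $\prod x_\gamma^{n_\gamma}$ occurs in $F_\delta$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (1), take $N=xE_\beta+yE_\gamma$ and expand $s+N=\exp(\xi)\cdot(s+\eta)$ in $x,y$. The linear part of $\eta$ is zero, and that of $\xi$ is $\xi'=(yE_\gamma-xE_\beta)/\beta(s)$. So the quadratic part of $\eta$ is $-\frac12[\xi',N]=xy[E_\beta,E_\gamma]/\beta(s)$.

For (2), let $\fg'\supseteq\fh$ be the reductive subalgebra defined by the subsystem. By Kostant \cite{K}, the sum of an element of a Cartan subalgebra and all the simple root vectors is regular. Hence $s+\sum_{\gamma\in\Sigma}E_\gamma$ is regular in $\fg'$. If it were semisimple, Lemma \ref{lem:normal} would make it conjugate in $\fg'$ to $s$, which is not regular in $\fg'$. So $F_\delta$ does not vanish on $\fu_\Sigma$. The stated monomial is the only one of weight $\delta$ on $\fu_\Sigma$.
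\end{proof}

\subsection{Triangular matrices}
Let $X$ be an upper triangular matrix with diagonal entries $s_i$. For $j<k$ and $a\in\C$, define
\[
P_{jk}(a)=\sum\frac{X_{ji_1}X_{i_1i_2}\cdots X_{i_rk}}{(a-s_{i_1})\cdots(a-s_{i_r})}.
\]
The sum runs over the chains $j<i_1<\dots<i_r<k$ with $r\geq0$ and all $s_{i_l}\neq a$.

\begin{Lem}\label{lem:paths}
$X$ is diagonalizable if and only if $P_{jk}(a)=0$ whenever $j<k$ and $s_j=s_k=a$.
\end{Lem}

\begin{proof}
The principal submatrix of $X-a$ on the indices with $s_i\ne a$ is invertible. The $a$-eigenspace has full dimension exactly when the Schur complement of this submatrix is zero. Expanding the inverse as a geometric series shows that the Schur complement is strictly upper triangular with entries $P_{jk}(a)$.
\end{proof}

If $j<p<k$ and every chain with a nonzero term passes through $p$, then
\begin{equation}\label{eq:factor}
P_{jk}(a)=\frac{P_{jp}(a)P_{pk}(a)}{a-s_p}\quad\text{if } s_p\neq a,\qquad P_{jk}(a)=0\quad\text{if }s_p=a.
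\end{equation}
If $X_{ij}=0$ for $p<i<j<q$, we write $x_i=X_{pi}$, $y_i=X_{iq}$ and $z=X_{pq}$. Then
\begin{equation}\label{eq:f}
f(a):=P_{pq}(a)=z+\sum_{p<i<q,\ s_i\neq a}\frac{x_iy_i}{a-s_i}.
\end{equation}

In types $B_n$ and $C_n$ we use the natural representation, with indices ordered as $1,\dots,n,\bar n,\dots,\bar1$ and $s_{\bar\imath}=-s_i$. In type $B_n$ there is also a middle index $n+1=\overline{n+1}$, with diagonal entry $0$. The equations of Lemma \ref{lem:paths} for $(j,k)$ and $(\bar k,\bar\jmath)$ agree up to sign.

In type $C_n$, suppose that the off-diagonal entries with both indices strictly between $p$ and $\bar p$ vanish. Write $z=X_{p\bar p}$ and, for $p<i\le n$, write $x_i=X_{pi}=-X_{\bar\imath\bar p}$ and $y_i=X_{p\bar\imath}=X_{i\bar p}$. Then
\begin{equation}\label{eq:g}
g(a):=P_{p\bar p}(a)=z+\sum_{p<i\le n}x_iy_i\Big(\frac1{a-s_i}-\frac1{a+s_i}\Big),
\end{equation}
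where fractions with denominator zero are omitted. Note that $g(-a)=g(a)$.

\section{Irreducible components}\label{sec:comp}

In this section $H$ is arbitrary. As in \cite{IY,IP}, we study $\B(S,H)$ through its \emph{patches} $\B(S,H)\cap wU^-B/B$ for $w\in W$. They form an open cover.

\begin{Prop}\label{prop:patch}
Let $S\in\fh$, $w\in W$ and $s=w^{-1}\cdot S$. The patch at $wB$ is isomorphic to $\fu_0\times Y(s,I)$. If $M$ is standard and $w\in{}^MW$, then $w\in\mathcal S$ if and only if $\fu_{I\cap\Inv(w)}$ is an irreducible component of $Y(s,I)$.
\end{Prop}

\begin{proof}
Let $\omega$ be a Chevalley involution, which acts by $-1$ on $\fh$ and exchanges $\fg_\gamma$ with $\fg_{-\gamma}$. Induction on height shows that
\[
(\xi,\eta)\mapsto u=\omega(\exp\xi\exp\eta)^{-1}
\]
is an isomorphism $\fu_1\times\fu_0\to U^-$. Put $N=\exp(\xi)\cdot s-s$. Then $u^{-1}\cdot s=s-\omega(N)$, so $wuB\in\B(S,H)$ exactly when $N\in\fu_I$. Lemma \ref{lem:normal} gives the first assertion.

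If $w\in{}^MW$, then $\fu_{\Inv(w)}$ is a subalgebra contained in $\fu_1$, and $\xi\mapsto N$ maps it onto itself. For $\xi$ in this subalgebra we have $wuB\in MC_w$. Thus the closed subset $\fu_0\times\fu_{I\cap\Inv(w)}$ of the patch lies in $\X_w$. By \eqref{eq:dim}, it is the whole intersection of $\X_w$ with the patch. This gives the second assertion.
\end{proof}

Consequently, all components of $\B(S,H)$ are smooth if and only if all components of $Y(s,I)$ are smooth for every $s\in W\cdot S$. The next lemma removes some of the variables.

\begin{Lem}\label{lem:slice}
Let $K\subseteq\Delta$ with $\Phi_K^+\subseteq I$, and put $\Theta=I\setminus\Phi_K$. If $\fu_\Theta$ is $L_K$-stable, there is an isomorphism
\[
Y(s,I)\cong Y(s,\Phi_K^+)\times Y(s,\Theta)
\]
sending each $N\in Y(s,\Theta)$ to $(0,N)$. The first factor is an affine space.
\end{Lem}

\begin{proof}
Write $N=N'+N''$ with $N'\in\fu_{\Phi_K^+}$ and $N''\in\fu_\Theta$. If $s+N$ is semisimple, so is its image $s+N'$ in the Levi quotient of the standard parabolic subalgebra for $K$. By Lemma \ref{lem:normal} for $L_K$, we then have $s+N'=\exp(\xi(N'))\cdot s$ with $\exp\xi(N')\in L_K$. The required isomorphism is $N\mapsto(N',\exp(-\xi(N'))\cdot N'')$.
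\end{proof}

We call $Y(s,\Theta)$ the \emph{slice} for $K$.

\begin{Thm}\label{thm:product}
Every irreducible component of $Y(s,I)$ is a product $\prod_JZ_J$ over the blocks, where $Z_J\subseteq\fu_{I_J}$ is closed, irreducible and $T$-stable. The same holds for a slice $Y(s,\Theta)$, with $Z_J\subseteq\fu_{\Theta\cap\Phi_J}$.
\end{Thm}

\begin{proof}
The variety $Y(s,I)$ is a product over the connected components of $\Delta_I$. So we may assume that $\Delta_I=\Delta$ is connected.

Deleting one cut edge divides $\Delta$ into two parts $\Delta'$ and $\Delta''$, and divides $I$ into corresponding parts $I'$ and $I''$. A connected Dynkin diagram has at most one branch node or multiple edge in total. We may therefore assume that $\Delta'$ has type $A_m$ and meets the cut edge in one of its end nodes, $\alpha$.

Let $L=L_{\Delta'}$. Let $Q\subset L$ be the parabolic subgroup generated by $T$, the root subgroups $U_{-\gamma}$ for $\gamma\in\Delta'$, and the root subgroups $U_\gamma$ for $\gamma\in\Delta'\setminus\{\alpha\}$. Then $Q\backslash L\cong\mathbb P^m$, so $Q\backslash L/T$ is finite. The listed root subgroups act trivially on $\fu_{I''}$. Indeed, for $\mu\in I''$, the vector $\mu-\gamma$ has coefficients of both signs, and $\mu+\gamma$ has disconnected support when $\gamma\ne\alpha$.

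For $l\in L$ put
\[
R(l)=\{N''\in\fu_{I''}: l\cdot s+N''\text{ is semisimple}\}.
\]
This set is stable under the center of $L$. The simple roots are linearly independent, so that center and $T$ have the same image in $GL(\fu_{I''})$. Hence $R(l)$ is $Q$-stable, and
\[
R(qlt)=q\cdot R(l)=R(l)\qquad(q\in Q,\ t\in T).
\]
Only finitely many different sets $R(l)$ occur.

If $N'+N''\in Y(s,I)$ with $N'\in\fu_{I'}$ and $N''\in\fu_{I''}$, then $s+N'\in L\cdot s$, as in the proof of Lemma \ref{lem:slice}. So only finitely many subsets $R_1,\dots,R_r$ of $\fu_{I''}$ occur as nonempty fibers of the projection $Y(s,I)\to\fu_{I'}$. The sets
\[
R_k'=\{N'\in\fu_{I'}:N'+R_k\subseteq Y(s,I)\}
\]
are closed, and $Y(s,I)=\bigcup_kR'_k\times R_k$. Thus every component $Z$ is a product with respect to $\fu_{I'}\times\fu_{I''}$.

This holds for each cut edge. A set that splits as a product for two partitions of the coordinates also splits for their common refinement, so $Z=\prod_JZ_J$. The factors are $T$-stable because $T$ is connected. Finally, by Lemma \ref{lem:slice}, the components of a slice are the sets $Z\cap\fu_\Theta$.
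\end{proof}

\begin{Cor}\label{cor:test}
A product $\prod_JZ_J$ of closed irreducible sets contained in $Y(s,I)$, or in a slice, is a component if and only if no single factor can be replaced by a larger closed irreducible set without leaving that variety.
\end{Cor}

\begin{proof}
If the product is properly contained in a component $\prod_JZ'_J$, replace one factor $Z_J\neq Z_J'$ by $Z'_J$. The converse is clear.
\end{proof}

\section{The singular locus}\label{sec:sing}

\subsection{Smooth components}

\begin{Thm}\label{thm:smooth}
Let $H$ be admissible and $S$ semisimple. Every intersection of one or more irreducible components of $\B(S,H)$ has smooth irreducible components. In particular, each $\X_v$ with $v\in\mathcal S$ is smooth, and the singular locus is the union of the sets $\X_v\cap\X_{v'}$ for distinct $v,v'\in\mathcal S$.
\end{Thm}

\begin{proof}
The last sentence follows from the one before it. By Proposition \ref{prop:patch}, it suffices to prove that assertion for $Y(s,I)$, with $s\in\fh$ arbitrary. We may assume that $\fg$ is simple and $\Delta_I=\Delta$.

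\emph{Suppose that every block is of one of the kinds {\rm(a)--(e)}.} Choose $K_J\subseteq J$ according to the following table. In the last row, $\alpha$ is short and $\beta$ is long.
\[
\begin{array}{c|c|c}
\text{kind}&K_J&I_J\setminus\Phi_{K_J}\\ \hline
\text{(a)}&J&\emptyset\\
\text{(b)}&J\text{ without its port }e_1-e_2&\{e_1-e_j:2\le j\le m+1\}\\
\text{(c)}&\emptyset&\{\alpha,\beta,\alpha+\beta\}\\
\text{(d)}&\text{the long nodes}&\{e_1,\dots,e_m\}\\
\text{(e)}&\{\beta\}&\{\alpha,\alpha+\beta,2\alpha+\beta\}
\end{array}
\]
In each row, the root spaces in the last column span an $L_{K_J}$-module. No node of $K_J$ is a port, so the root subgroups of $L_{K_J}$ act trivially on the root spaces of the other blocks. Hence Lemma \ref{lem:slice} applies to $K=\bigcup_JK_J$.

By Theorem \ref{thm:product}, an intersection of components of the slice is a product of closed $T$-stable subsets of the spaces $\fu_{I_J\setminus\Phi_{K_J}}$. It is enough to show that every closed irreducible $T$-stable subset of such a space is smooth.

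For (a), (b) and (d) the weights are linearly independent, so the subset is a coordinate subspace. For (c) and (e) there are coordinates $x,y,z$ with weights $\mu,\nu,\mu+\nu$, where $\mu$ and $\nu$ are independent. The orbit closure of a point with $xyz\neq0$ is a smooth surface $z=cxy$. So a subset containing such a point is this surface or $\C^3$. Any other subset lies in a coordinate plane and is a coordinate subspace.

\emph{Suppose that there is a block of kind {\rm(f)}.} Then $\Phi=C_n$, and the only other block is $\{e_1-e_2\}$. Take the slice for $K=\{\alpha_3,\dots,\alpha_n\}$. Its coordinates are $t=X_{12}$ and the $x_i,y_i,z$ of \eqref{eq:g} with $p=2$. For $D\subset\C$, let $Y_D$ be defined in the variables $x_i,y_i,z$ by
\[
x_i=0\ \ (s_i\in D),\qquad y_i=0\ \ (-s_i\in D),\qquad g(a)=0\ \ (a\in D\cap-D).
\]
By Lemma \ref{lem:paths} and \eqref{eq:factor}, the slice is $\{0\}\times Y_{\{s_2\}}$ if $s_1=s_2$. Otherwise it is
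\[
\big(\{0\}\times Y_{\{s_2\}}\big)\cup\big(\C\times Y_{\{s_1,s_2\}}\big).
\]
When $|D|\le2$, the set $D\cap-D$ is empty or of the form $\{\pm a\}$. Since $g$ is even, it contributes at most one equation, and that equation can be solved for $z$. So both pieces are affine spaces, and so is their intersection $\{0\}\times Y_{\{s_1,s_2\}}$.

\emph{Suppose that there is a block of kind {\rm(g)}.} Then $I=\{\alpha,\beta,\alpha+\beta,2\alpha+\beta\}$ with $\alpha$ short. If $s$ is regular or zero, $Y(s,I)$ is $\fu_I$ or a point. Otherwise $\Phi_s^+=\{\delta\}$, and $Y(s,I)$ is the hypersurface $F_\delta=0$.

If $\delta\in I$, then $F_\delta$ is $x_\delta$ plus a polynomial in the other variables. If $\delta=3\alpha+\beta$, then Lemmas \ref{lem:normal} and \ref{lem:coeff} give
\[
F_\delta=x_\alpha(cx_{2\alpha+\beta}+c'x_\alpha x_{\alpha+\beta}+c''x_\alpha^2x_\beta)\quad\text{on }\fu_I,\qquad c\ne0.
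\]
The assertion holds in both cases.

Finally let $\delta=3\alpha+2\beta$. After scaling, $s=\alpha^\vee$. Put $v_k=(\ad E_\alpha)^kE_\beta$ for $0\le k\le3$, so that $[s,v_k]=(2k-3)v_k$. Applying $\ad E_\alpha$ to $[v_0,v_2]=0$ gives $[v_1,v_2]=-[v_0,v_3]$. Write $N=2tE_\alpha+N'$, with $N'$ in the span of $v_0,v_1,v_2$. Then
\[
\exp(tE_\alpha)\cdot(s+N)=s+\exp(tE_\alpha)\cdot N'=s+\sum_{k=0}^3c_kv_k.
\]
The functions $t,c_0,c_1,c_2$ are coordinates on $\fu_I$. Since $N'$ has no $v_3$-term,
\[
c_3=tc_2-t^2c_1/2+t^3c_0/6.
\]
The only monomials of weight $\delta$ in the $c_k$ are $c_0c_3$ and $c_1c_2$. By Lemma \ref{lem:coeff}(1), $Y(s,I)$ is therefore the zero set of
\[
c_0c_3-3c_1c_2=(tc_0-3c_1)(c_2+t^2c_0/6).
\]
Its two components and their intersection are affine spaces.
\end{proof}

\subsection{Singular components}
A \emph{Levi subsystem} is the intersection $\Phi'$ of $\Phi$ with a linear subspace. We give it the positive roots $\Phi'\cap\Phi^+$. The variety $Y(s,I\cap\Phi')$ can be computed in the corresponding Levi subalgebra. The next lemma uses the fixed points of a subtorus, as in the pattern map of Billey and Braden \cite{BB}.

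\begin{Lem}\label{lem:pattern}
Let $\Phi'$ be a Levi subsystem. If $Y(s,I\cap\Phi')$ has a singular component, so does $Y(s,I)$.
\end{Lem}

\begin{proof}
Let $T'$ be the identity component of the common kernel in $T$ of the roots in $\Phi'$. Then $Y(s,I\cap\Phi')$ is the union of the fixed loci $Z^{T'}$ over the components $Z$ of $Y(s,I)$. The fixed locus of a torus in a smooth variety is smooth \cite{Iv}. A finite union of smooth closed subvarieties has smooth components.
\end{proof}

We use the following observation repeatedly.
\begin{itemize}
\item[$(*)$] If the lowest homogeneous part of a polynomial $F$ is a quadratic form of rank at least $3$, the zero set of any nonzero multiple of $F$ has a singular component.
\end{itemize}
Indeed, such a form is irreducible, so some irreducible factor of $F$ vanishes to order two at the origin.

A \emph{decomposition} of a root is an unordered pair of positive roots with that sum.

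\begin{Lem}\label{lem:nonfull}
Suppose that $Y(s,I)$ has smooth components whenever $|\Phi_s^+|=1$. Let $J$ be a block that is not full. Then either $J$ is of kind {\rm(c)} or {\rm(g)}, or $J$ has type $B_m$ with $m\geq3$ and $I_J$ consists of the positive roots $e_i-e_j$ and $e_i$.
\end{Lem}

\begin{proof}
First, no $\delta\in\Phi^+\setminus I$ has two decompositions into roots of $I$. Otherwise choose $s$ with $\Phi_s^+=\{\delta\}$. On $\fu_I$ the polynomial $F_\delta$ has no constant or linear term, and its quadratic part has rank at least $4$ by Lemma \ref{lem:coeff}(1). By $(*)$, this contradicts the hypothesis.

Let $\delta$ be minimal in $\Phi_J^+\setminus I$. It is not simple and all its decompositions lie in $I$, so it has exactly one. Write it as $\delta=\alpha+\gamma$ with $\alpha$ simple. If $\gamma=\mu+\nu$ is a decomposition, the Jacobi identity shows that $\alpha+\mu$ is a root, after possibly exchanging $\mu$ and $\nu$. Then $\delta=(\alpha+\mu)+\nu$, so $\nu=\alpha$. Hence $\gamma$ is simple or has the unique decomposition $\alpha+(\gamma-\alpha)$. Repeating this argument gives $\delta=\beta+k\alpha$ with $\beta$ simple. No edge of $J$ is cut, so $k\geq2$.

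In type $G_2$ this gives (c) or (g). Otherwise $\{\alpha,\beta\}$ is the unique double edge of $J$, the root $\alpha$ is short, and
\[
I_J=\{\gamma\in\Phi_J^+:\gamma\not\geq\beta+2\alpha\}.
\]
If $\alpha$ had another neighbor $\alpha'$ in $J$, the root
\[
\alpha'+2\alpha+\beta=(\alpha'+\alpha)+(\alpha+\beta)=\alpha+(\alpha'+\alpha+\beta)
\]
would contradict the first paragraph. So $J$ has type $B_m$, and $I_J$ consists of the roots $e_i-e_j$ and $e_i$. For $m=2$ this is (c).
\end{proof}

\begin{Thm}\label{thm:sing}
If $H$ is not admissible, there is $S\in\fh$ with $|\Phi_S^+|\le2$ such that $\B(S,H)$ has a singular irreducible component.
\end{Thm}

\begin{proof}
It suffices to find a Levi subsystem $\Phi'$ and $s\in\fh$ such that $|\Phi_s^+\cap\Phi'|\le2$ and $Y(s,I\cap\Phi')$ has a singular component. Indeed, adding to $s$ a generic element of $\fh$ annihilated by $\Phi'$ leaves this variety unchanged and makes $\Phi_s^+\subseteq\Phi'$. Then Lemma \ref{lem:pattern} and Proposition \ref{prop:patch} apply with $S=s$. We may also assume the hypothesis of Lemma \ref{lem:nonfull}, since otherwise we are done.

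Let $J$ be a block satisfying none of (a)--(g), and let $\Gamma$ be the connected component of $\Delta_I$ containing it. We claim that one of the following holds.
\begin{enumerate}
\item $J$ is full, has a port, and contains a branch node of $\Gamma$ together with at least two of its neighbors.
\item $J$ is full, contains a double edge, and its long end node is a port.
\item $J$ is full of type $B_3$, and $\Gamma$ has type $F_4$.
\item $J$ is full of type $A_m$ with $m\geq3$, and both end nodes are ports.
\item $J$ is the non-full block of type $B_m$, $m\geq3$, in Lemma \ref{lem:nonfull}, and its long end node is a port.
\item $J$ is full of type $C_m$ with $m\geq3$, and $\Gamma$ has type $C_n$ with $n\geq m+2$.
\end{enumerate}
If $J$ is not full, Lemma \ref{lem:nonfull} gives (5). If $J$ is full, it has a port, because (a) fails. Outside case (1), it is then a path whose ports are end nodes. If it has type $A$, the failure of (b) and (c) gives (4). Otherwise it contains a double edge, and outside case (2) its only port is the short end node. If it has at least two long nodes, we are in case (3). If it has only one, then $J$ and $\Gamma$ have type $C$, and the failure of (e) and (f) gives (6). This proves the claim.

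\emph{Cases {\rm(1)} and {\rm(2)}.} In case (1), let $\rho$ be the branch node. Choose $\alpha_0\in\Gamma\setminus J$ adjacent to $J$, and adjacent to $\rho$ if possible. The two neighbors $\beta,\beta'$ of $\rho$ that are not on the path from $\rho$ to $\alpha_0$ lie in $J$. Let $\sigma$ be the sum of the nodes of this path other than $\alpha_0$. Then $\alpha_0,\sigma,\beta,\beta'$ form a base of a Levi subsystem $\Phi'$ of type $D_4$. In case (2), take the subdiagram running from the outside neighbor of the long end node to the first short node. It gives a subsystem $\Phi'$ of type $B_n$ with $n\geq3$.

In both cases, $I\cap\Phi'$ consists of $e_1-e_2$ and the positive roots not involving $e_1$. Choose $s$ with $\Phi_s^+=\{\delta\}$, where $\delta=e_1+e_2$. On $\fu_{I\cap\Phi'}$ we have $F_\delta=x_{e_1-e_2}F$, where $F$ has weight $2e_2$. This weight is not a root, so $F$ has no linear term. Apply Lemma \ref{lem:coeff}(2) to the bases $\{e_1-e_2,e_2-e_j,e_2+e_j\}$ for $j\geq3$ and, in type $B_n$, to $\{e_1-e_2,e_2\}$. The quadratic part of $F$ is then a combination, with nonzero coefficients, of the monomials $x_{e_2-e_j}x_{e_2+e_j}$ and, in type $B_n$, $x_{e_2}^2$. Its rank is $4$ in type $D_4$ and $2n-3$ in type $B_n$. So $(*)$ applies.

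\emph{Case {\rm(3)}.} Take $\Phi'=\Phi_\Gamma$. Then $I\cap\Phi'$ consists of $\alpha_4=\frac12(e_1-e_2-e_3-e_4)$ and the positive roots in the span of $e_2,e_3,e_4$. Choose $s$ with $\Phi_s^+=\{e_1\}$. On $\fu_{I\cap\Phi'}$ we have $F_{e_1}=x_{\alpha_4}^2F$, where $F$ has weight $e_2+e_3+e_4$, which is not a root. For $\{i,j,k\}=\{2,3,4\}$, the set $\{e_i,\alpha_4,e_j+e_k\}$ is a base of a Levi subsystem of type $C_3$ containing $e_1$. By Lemma \ref{lem:coeff}(2), all three monomials $x_{e_i}x_{e_j+e_k}$ occur in $F$. They are the only quadratic monomials of this weight, so the quadratic part has rank $6$ and $(*)$ applies.

In each remaining case, we use Lemma \ref{lem:paths} and \eqref{eq:factor} to find a singular component of a slice. This suffices by Lemma \ref{lem:slice}.

\emph{Case {\rm(4)}.} Add to $J$ one neighbor at each end. The resulting system $\Phi'$ has type $A_q$, $B_q$ or $C_q$, where $q=m+2$ and $J=\{e_2-e_3,\dots,e_{q-1}-e_q\}$. Take the slice for the set $K$ of non-end nodes of $J$. Its coordinates are the $x_i,y_i,z$ of \eqref{eq:f} with $p=2$, together with the coordinates $t,t'$ of the first and last simple roots.

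Take $s_1=0$, $s_2=s_q=1$, and $s_i$ generic for $2<i<q$. In type $A_q$ also take $s_{q+1}=0$. Exactly two positive roots of $\Phi'$ vanish on $s$. The slice is defined by $f(1)=0$ and one more equation. This is $tt'f(0)=0$ in types $A$ and $B$, and $t^2t'f(0)^2=0$ in type $C$.

Thus the slice contains $Z=\{f(0)=f(1)=0\}$ and agrees with it where $tt'\neq0$. Eliminating $z$ shows that $Z$ is the product of an affine space and a quadric cone
\[
\sum_{2<i<q}c_ix_iy_i=0,\qquad\text{all }c_i\ne0,
\]
of rank $2(m-1)\geq4$. So $Z$ is irreducible and singular. It meets the open set $tt'\ne0$, so it is a component.

\emph{Case {\rm(5)}.} Adding the outside neighbor of the long end node gives $\Phi'=B_n$ with $n=m+1$. Take the slice for $K=\{e_3-e_4,\dots,e_{n-1}-e_n\}$. Its coordinates are $t=X_{12}$ and those of \eqref{eq:f}, with $p=2$ and with $q=n+1$ the middle index. Take $(s_1,s_2,s_3)=(0,1,-1)$ and $s_4,\dots,s_n$ generic. The vanishing positive roots are $e_1$ and $e_2+e_3$, and the equations are
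\[
tf(0)=0,\qquad y_3f(1)=0.
\]
As in case (4), $Z=\{f(0)=f(1)=0\}$ is irreducible and singular. It meets the open set $ty_3\neq0$ and agrees with the slice there, so it is a component.

\emph{Case {\rm(6)}.} Take $\Phi'=C_{m+2}$ and the slice for $K=\{\alpha_4,\dots,\alpha_{m+2}\}$. Its coordinates are $X_{12}$, $X_{23}$, those of \eqref{eq:g} with $p=3$, and $X_{13}$ if $e_1-e_3\in I$. Otherwise $X_{13}=0$. Take $(s_1,s_2,s_3)=(1,-1,0)$ and the other $s_i$ generic. The vanishing positive roots are $2e_3$ and $e_1+e_2$, and the equations are
\[
g(0)=0,\qquad X_{23}\big(X_{13}+\tfrac12X_{12}X_{23}\big)\,g(1)=0.
\]
The set $Z=\{g(0)=g(1)=0\}$ is again the product of an affine space and a quadric cone of rank $2(m-1)\ge4$. The factor in front of $g(1)$ does not vanish identically on $Z$, so $Z$ is a singular component.
\end{proof}

\section{Examples and Applications}\label{sec:ex}

Let $G=GL_n(\C)$. The space $H$ corresponds to a Hessenberg function $h$, with $e_i-e_j\in I$ if and only if $i<j\le h(i)$. We write $[p,q]$ for the block $\{e_p-e_{p+1},\dots,e_{q-1}-e_q\}$, and call the indices $p<i<q$ its \emph{interior}. By Definition \ref{def:adm}, $H$ is admissible exactly when all blocks are full and every block with two ports has two nodes.

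\begin{example}
The admissible functions with $h(i)>i$ for all $i<n$ correspond to the compositions of $n-1$ in which every part, apart from the first and the last, is at most $2$. The parts are the sizes of the blocks. The standard Hessenberg space corresponds to $(1,\dots,1)$.
\end{example}

Suppose that all blocks are full. Let $K$ consist of the non-end nodes of all the blocks, and let $Y(s,\Theta)$ be the slice for $K$. Each block contributes the coordinates $x_i,y_i,z$ of \eqref{eq:f}.

\begin{Lem}\label{lem:fiber}
Suppose that all blocks are full. Fix a block $J=[p,q]$ and an irreducible subset $Z'\subseteq Y(s,\Theta\setminus\Phi_J)$. Put
\begin{align*}
D^-&=\{s_p\}\cup\{s_j: j<p,\ P_{jp}(s_j)\not\equiv0\text{ on }Z'\},\\
D^+&=\{s_q\}\cup\{s_k: k>q,\ P_{qk}(s_k)\not\equiv0\text{ on }Z'\}.
\end{align*}
The set of $N\in\fu_{\Theta\cap\Phi_J}$ with $N+Z'\subseteq Y(s,\Theta)$ is defined by
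\begin{equation}\label{eq:fiber}
x_i=0\ \ (s_i\in D^-),\qquad y_i=0\ \ (s_i\in D^+),\qquad f(a)=0\ \ (a\in D^-\cap D^+).
\end{equation}
\end{Lem}

\begin{proof}
The equations $P_{jk}(a)=0$ of Lemma \ref{lem:paths} with $k\le p$ or $j\geq q$ already hold on $Z'$. Those with $j$ and $k$ both interior are trivial. In the others, every chain with a nonzero term passes through $p$ if $j<p$, and through $q$ if $k>q$. By \eqref{eq:factor}, each nontrivial equation is a nonzero constant times $x_i$, $y_i$ or $f(a)$, multiplied by $P_{jp}(a)$ if $j<p$ and by $P_{qk}(a)$ if $k>q$. Since $Z'$ is irreducible, a product of nonzero functions on it is nonzero. This gives \eqref{eq:fiber}.
\end{proof}

An eigenvalue is \emph{repeated} if its multiplicity is at least $2$.

\begin{Thm}\label{thm:pairs}
Let $S\in\mathfrak{gl}_n(\C)$ be semisimple and let $H$ be any Hessenberg space. Then $\B(S,H)$ has a singular irreducible component if and only if at least one of the following holds.
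\begin{itemize}
\item[(i)] Some block is not full, and $S$ has a repeated eigenvalue of multiplicity at most $n-2$.
\item[(ii)] Some block with at least three nodes has two ports, and $S$ has two distinct repeated eigenvalues whose multiplicities sum to at most $n-2$.
\end{itemize}
\end{Thm}

\begin{proof}
Suppose that (i) holds for the eigenvalue $a$. In a block that is not full, choose a minimal positive root $e_i-e_j\notin I$. Then $j\geq i+3$. Arrange the eigenvalues so that the entries of $s$ at $i,i+1,i+2,j$ are $a,c,c',a$, with $c,c'\ne a$. In the subsystem on these four indices, $I$ omits only the highest root. After renumbering, the slice for the middle simple root is the irreducible singular quadric
\[
\frac{x_2y_2}{a-c}+\frac{x_3y_3}{a-c'}=0.
\]
Lemma \ref{lem:pattern} gives a singular component.

Suppose that (ii) holds for the block $[p,q]$ and the eigenvalues $a,b$. We may assume that the block is full, since otherwise (i) holds. Arrange that the entries of $s$ at $p-1,p,p+1,p+2,q,q+1$ are $a,b,c,c',b,a$, with $c,c'\notin\{a,b\}$. On these six indices, the slice used in case (4) of Theorem \ref{thm:sing} has equations $f(b)=tt'f(a)=0$. As there, $\{f(a)=f(b)=0\}$ is a singular component.

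Now suppose that neither (i) nor (ii) holds. If $S$ is regular or scalar, each $Y(s,I)$ is $\fu_I$ or a point. If the multiplicities are $(n-1,1)$, the components were found in \cite{GP}, and their smoothness can be seen as follows. We may assume that $s_k=1$ and that the other $s_i$ are $0$. Then $X=s+N$ is diagonalizable exactly when it has rank one, that is, when $X_{ij}=X_{ik}X_{kj}$ for all $i,j$. In the coordinates $X_{ik}$ $(i<k)$ and $X_{kj}$ $(j>k)$, the condition $N\in\fu_I$ is given by monomials. So the components are coordinate subspaces.

For every other $S$, the failure of (i) means that all blocks are full. If $H$ is admissible, Theorem \ref{thm:smooth} applies. Otherwise the failure of (ii) means that any two distinct repeated eigenvalues account for all but at most one of the $s_i$.

Fix a block $J$, and use Theorem \ref{thm:product} to write a component of $Y(s,\Theta)$ as $Z_J\times Z'$. The closed $T$-stable set $Z_J$ contains $0$, so Lemma \ref{lem:fiber} applies to $Z'$. Thus $Z_J$ is a component of the variety \eqref{eq:fiber}. If $|D^-\cap D^+|\le1$, this variety is an affine space. Otherwise $D^-\cap D^+$ contains two repeated eigenvalues, so at most one interior index $i$ has $s_i\notin D^-\cup D^+$. The equations $f(a)=0$ then reduce to $z=0$ or to $z=x_iy_i=0$, and $Z_J$ is a coordinate subspace. Hence every factor $Z_J$ is smooth.
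\end{proof}

\begin{example}
For $h=(3,4,4,4)$ there is one block, and it is not full. A singular component occurs exactly for the multiplicities $(2,2)$ and $(2,1,1)$, consistent with the computations in \cite[Section 5]{IP}. For $h=(2,5,5,5,6,6)$ the blocks $[1,2]$, $[2,5]$ and $[5,6]$ are full. A singular component occurs exactly for the multiplicities $(2,2,2)$ and $(2,2,1,1)$.
\end{example}

We finish by listing the components when all blocks are full. Take $S$ diagonal, with equal eigenvalues adjacent, and let $\prec$ order the eigenvalues as they appear. The map $v\mapsto s=v^{-1}\cdot S$ identifies ${}^MW$ with the rearrangements $s_1\cdots s_n$ of the diagonal, and
\[
\Inv(v)=\{e_i-e_j:i<j,\ s_i\succ s_j\}.
\]
A \emph{descending chain} is a sequence $i_0<\dots<i_r$, $r\geq0$, with $i_{l+1}\le h(i_l)$ and $s_{i_l}\succ s_{i_{l+1}}$ for all $l$. For a block $[p,q]$, let $D^-$ be the set of values on descending chains ending at $p$. Let $D^+$ be the set of values on descending chains starting at $q$.

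\begin{Thm}\label{thm:list}
Suppose that all blocks are full, as they are when $H$ is admissible. Then $v\in\mathcal S$ if and only if every block $[p,q]$ satisfies $s_{p+1}\succeq\dots\succeq s_{q-1}$ and one of the following conditions.
\begin{enumerate}
\item $s_p\succ s_q$, every interior entry $s_i\succeq s_p$ lies in $D^-$, and every interior entry $s_i\preceq s_q$ lies in $D^+$.
\item $s_p\preceq s_q$, every interior entry with $s_p\preceq s_i\preceq s_q$ lies in $D^-\cap D^+$, and the interior entries outside $D^-\cup D^+$ are distinct and fewer in number than $|D^-\cap D^+|$.
\end{enumerate}
\end{Thm}

\begin{proof}
By Proposition \ref{prop:patch}, we must decide when $\fu_{I\cap\Inv(v)}$ is a component of $Y(s,I)$. Since $\fu_{\Inv(v)}$ is a subalgebra, the isomorphism of Lemma \ref{lem:slice} takes this space to $\fu_{\Phi_K^+\cap\Inv(v)}\times\fu_{\Theta\cap\Inv(v)}$. By comparing dimensions, the first factor equals $Y(s,\Phi_K^+)$ exactly when the interior of every block is weakly decreasing.

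The second factor is a product of coordinate subspaces $V_J$. The coordinates of $V_J$ are the $x_i$ with $s_p\succ s_i$, the $y_i$ with $s_i\succ s_q$, and $z$ if $s_p\succ s_q$. Apply Lemma \ref{lem:fiber} with $Z'=\prod_{J'\neq J}V_{J'}$. Distinct chains give distinct monomials, and a descending chain can be shortened by dropping its intermediate interior indices. So the sets $D^\pm$ in that lemma are the ones just defined. By Corollary \ref{cor:test}, it remains to decide when $V_J$ is a component of \eqref{eq:fiber}. Note that the values in $D^-$ are $\succeq s_p$ and those in $D^+$ are $\preceq s_q$.

If $s_p\succ s_q$, then $D^-\cap D^+=\emptyset$. So \eqref{eq:fiber} is a coordinate subspace, and it equals $V_J$ exactly when (1) holds.

Suppose that $s_p\preceq s_q$. If $s_i\in D^-\setminus D^+$, then $y_i$ is unconstrained in \eqref{eq:fiber}, so we need $s_i\succ s_q$. Similarly, if $s_i\in D^+\setminus D^-$, we need $s_i\prec s_p$. Let $r$ be the number of interior indices with $s_i\notin D^-\cup D^+$, let $r'$ be the number of distinct values among them, and put $k=|D^-\cap D^+|$. The remaining variables are $z$ and the $x_i,y_i$ for these $r$ indices. In these variables, the polynomials $f(a)$ span a space of dimension at most $\min(k,r'+1)$. So every component of their zero set has dimension at least
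\[
2r+1-\min(k,r'+1)\geq r.
\]
The space $V_J$ uses at most one of $x_i,y_i$ for each $i$, and it does not use $z$. It can therefore be a component only if $r'=r<k$ and none of these $r$ entries satisfies $s_p\preceq s_i\preceq s_q$. Together these requirements are (2).

Conversely, assume (2). Regarded as a rational function of $a$, the function $f$ has a numerator of degree at most $r$. If it vanishes at $k>r$ points, it is zero. The $r$ values $s_i$ are distinct, so the equations become $z=0$ and $x_iy_i=0$ for these $r$ indices. Hence $V_J$ is a component.
\end{proof}

\begin{example}
For $H=H_\Delta$ there are no interior indices. Theorem \ref{thm:list} then says that $v\in\mathcal S$ exactly when any two consecutive maximal decreasing runs of $s_1\cdots s_n$ share a value. For the multiplicities $(2,2)$ this gives the words $1212$, $2121$ and $2211$, which are the three components found in \cite{IP}. For the admissible function $h=(2,4,4,4)$ and the multiplicities $(2,1,1)$, it gives the words $3211$ and $1321$. By Theorem \ref{thm:smooth} and \eqref{eq:dim}, this variety is the union of two smooth fourfolds, and its singular locus is their intersection.
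\end{example}

\end{document}
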